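\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\def\a{\alpha}
\def\e{\varepsilon}
\def\g{\gamma}
\def\G{\Gamma}
\def\s{\sigma}
\def\E{{\sf E}}
\def\Pr{{\sf P}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\brac}[1]{\left(#1\right)}
\newcommand{\bfrac}[2]{\brac{\frac{#1}{#2}}}
\newcommand{\proofend}{\hspace*{\fill}\mbox{$\Box$}}
\newenvironment{claimproof}{\noindent{\bf Proof of Claim:}}{\proofend\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of constant insertion time for\\ random walk cuckoo hashing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cuckoo Hashing stores each item in one of $d$ randomly chosen slots. Frieze and Johansson proved that at load $1-\e$, Random Walk Insertion takes $O(1)$ expected time per item once $d$ is a large enough constant. We give a short, self-contained proof under the same condition on $d$, with a smaller bound on the time. It rests on the observation that the items with no vacant choice, taken together, never give up a slot.
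\end{abstract}

\section{Introduction}
In Cuckoo Hashing, introduced by Pagh and Rodler \cite{PR} and extended to $d$ choices by Fotakis, Pagh, Sanders and Spirakis \cite{FPSS}, an item $x$ must be kept in one of the slots $h_1(x),\ldots,h_d(x)$, and no two items may share a slot. A new item that finds all of its slots taken evicts one of the occupants, which must then be inserted in its turn. The question is how long this chain of evictions is.

The model is as follows. There is a set $L=\set{v_1,\ldots,v_n}$ of {\em items} and a set $R$ of $m$ {\em slots}. The $dn$ values $h_i(x)$ are independent and uniform on $R$, and the bipartite graph $\G$ joins each $x\in L$ to the members of $N(x)=\set{h_1(x),\ldots,h_d(x)}$. Write $L_k=\set{v_1,\ldots,v_k}$ and $\G_k=\G[L_k\cup R]$. The table starts empty, and round $k$ adds $v_k$ to it.

\medskip
\noindent{\bf Algorithm} {\sc insert} (round $k$):
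\begin{enumerate}[{\bf Step 1}]
\item Let $x=v_k$.
\item If $N(x)$ contains a vacant slot, put $x$ in a uniformly random such slot and end the round.
\item Otherwise pick a uniformly random $y\in N(x)$.
\item Put $x$ in $y$, evicting its occupant.\footnote{Step 4 of \cite{FJ} names the occupant of $y$ at the start of the round, which is the current occupant unless $y$ is being revisited. Our proof also applies if one keeps the old occupants and augments along the walk with its loops erased.} Call the evicted item $x$ and return to Step 2.
\end{enumerate}
After round $k$ the table is a matching $M_k$ of $L_k$ onto a set $R_k$ of occupied slots. An occupied slot never becomes vacant. Round $k$ traces a walk $P_k$ in $\G$ from $v_k$ to a vacant slot. If it makes $D_k$ evictions then $P_k$ has $|P_k|=1+2D_k$ edges, counted with repetition.

Frieze, Melsted and Mitzenmacher \cite{FMM} and Fountoulakis, Panagiotou and Steger \cite{FPS} obtained polylogarithmic bounds for insertion by random walk. The first constant bound is due to Frieze and Johansson \cite{FJ}, and it needs $d$ of order $\e^{-1}\log(1/\e)$ at load $1-\e$. Two later papers treat the walk that does not first look for a vacant slot. Walzer \cite{W} proved a constant amortized bound below the peeling threshold, which excludes loads near one. Bell and Frieze \cite{BF} proved a constant bound for all $d\geq3$ up to the load threshold. Their argument is much longer, builds on \cite{FPS}, and leaves the constant unspecified.

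We give a new proof of the theorem of \cite{FJ}. There $\e$ is assumed to be small, and we make this explicit as $\e\leq 1/10$.

\begin{theorem}\label{th1}
Fix $0<\e\leq 1/10$, $0<\theta<1$ and $d\geq 2$. Let $n=(1-\e)m$ and $\g=5(1-\e)^{d/2}$, and assume that $d^2\g\leq(1-\theta)(d-1)$. Then w.h.p.\ $\G$ is such that, simultaneously for $k=1,2,\ldots,n$,
\begin{equation}\label{main}
\E(|P_k|\mid\G_{k-1})\leq 1+70d(1-\e)^d<1+\frac3d<1+\frac2\theta .
\end{equation}
\end{theorem}

The bound in \cite{FJ} is $1+2/\theta$.\footnote{A remark in the arXiv version of \cite{FJ} states a lower bound greater than $2$. This cannot hold for the number of edges, since $|P_1|=1$.} The expectation in \eqref{main} is over the choices made in Steps 2 and 3 of all rounds, and over the neighbors of the arriving item $v_k$. The average over $N(v_k)$ is not mentioned in the statement in \cite{FJ}, but the proof there uses it by treating the start of the walk as random, and it is explicit in \cite{BF}. Remark \ref{rem} shows that without it no constant bound is true.

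The proof in \cite{FJ} bounds the number of items with no vacant neighbor, and then the number of paths of length $O(\log\log n)$ through them. It needs estimates for degrees and short cycles, McDiarmid's inequality, and the polylogarithmic bound of \cite{FMM} for the longer walks. We use one count of components and one Hall-type union bound. All rounds and all walk lengths are treated together, and no earlier result on hashing is needed.

Several ingredients have precedents. From \cite{FJ} we take the focus on items with no vacant neighbor and the exposure of hash values one at a time. The closest argument in outline is that of Frieze and Petti \cite{FP}, who confine the walk to small components of saturated bins when there are two choices and the bins are large. Bell and Kuszmaul \cite{BK} also use a subcritical graph in that model. Our Claim \ref{keep} resembles a design feature of the algorithm of Kuszmaul and Mitzenmacher \cite{KM}, in which ``core'' items may evict other items but not conversely. Finding a short route by expansion and waiting for the walk to follow it goes back to \cite{FPSS,FMM,FPS}. What is new here is the choice of the graph $H_k$ below, and the use of Claim \ref{keep} to count its components although it depends on the whole run.

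\section{Proof of Theorem \ref{th1}}
\subsection{Outline of the main ideas}
At the end of round $k$, let
$$B_k=\set{x\in L_k:N(x)\subseteq R_k}$$
be the set of {\em blocked} items, let $T_k$ be the set of slots that they occupy, and let
$$H_k=\G[B_k\cup T_k].$$
Since $M_k$ matches $B_k$ with $T_k$, a component of $H_k$ has equally many items and slots. We call this number its {\em size}. Round $k+1$ makes its last eviction as soon as it picks a slot outside $T_k$, so we want the components to be small.

The difficulty is that $R_k$ depends on $\G$: a hash value may lie in $R_k$ just because its own item moved there. We show that for a blocked item, such a value lies in the item's own component. So, once we have named the slots of a component, each of its hash values must fall in a set of at most $n$ slots that is known before the value is exposed. This costs a factor $1-\e$ per value, and the number of components decays geometrically with their size. The graphs $H_k$ increase with $k$, so it is enough to count in $H_n$.

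\subsection{Detailed proof}
Put $\a=1-\e=n/m$ and $r=\lfloor d/4\rfloor$. The hypothesis gives $d\g<1$, that is, $d^2\a^d<1/25$. This forces $d>100$, since $\a\geq0.9$ and the log-concave function $d^2(0.9)^d$ exceeds $1/25$ at both $d=2$ and $d=100$. Hence $r\geq 25$, and
\begin{equation}\label{constants}
2d\leq 8r+6\leq\bfrac54^r,\qquad\qquad \frac{e^4d^2\a^{d-1}}{4}<\frac{e^4}{90}<\bfrac45^2 .
\end{equation}

\begin{claim}\label{keep}
If $x\in B_k$ occupied $y$ at any time in the first $k$ rounds, then $y\in T_k$. Consequently $H_j\subseteq H_k$ for $j\leq k$.
\end{claim}
\begin{claimproof}
Let $z$ occupy $y$ at the end of round $k$. If $z\neq x$ then $z$ last entered $y$ after $x$ had been there, and so by an eviction. Only an item with no vacant neighbor evicts. Thus $z\in B_k$ in either case, and $y\in T_k$. As $B_j\subseteq B_k$, it follows that $T_j\subseteq T_k$.
\end{claimproof}

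Let $X_s$ be the number of components of $H_n$ of size $s$. If some round never ends, put $X_s=0$.

\begin{lemma}\label{count}
For all $s,j\geq1$,
$$\E\binom{X_s}{j}\leq\frac{\mu_s^j}{j!},\qquad\text{where }\mu_s=\frac{2n}{ds}\bfrac45^{2s}.$$
\end{lemma}

We postpone the proof to Section \ref{seccount} and first deduce the theorem, with the help of two more claims. Say that $\G_k$ {\em expands} if $|N(A)|\geq|A|+r$ for every nonempty $A\subseteq L_k$.

\begin{claim}\label{expand}
W.h.p.\ $\G$ expands, and hence so does every $\G_k$.
\end{claim}
\begin{claimproof}
If a set of $a$ items violates the condition, its neighbors lie in some set of $b=a+r-1$ slots. For large $n$ we have $\binom na\leq\binom{n+r-1}{b}\leq\binom mb$. Also $2b\leq 2ra\leq da/2$. So a violation with $a$ items has probability at most
$$\binom mb^2\bfrac bm^{da}\leq e^{2b}\bfrac bm^{da-2b}\leq e^{2r}\brac{e^2\bfrac bm^{d/2}}^a .$$
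This tends to zero for each fixed $a$. For large $n$ it is at most $e^{2r}2^{-a}$ for all $a\leq n$, because $b/m\leq\a+o(1)$ and $\a^{d/2}<1/(5d)$. The sum over $a$ is therefore $o(1)$.
\end{claimproof}

Let $\s_k(y)$ be the size of the component of $H_k$ containing the slot $y$, with $\s_k(y)=0$ if $y\notin T_k$. Define the increasing function $f$ by $f(0)=1$ and $f(s)=2d(5/4)^s$ for $s\geq1$.

\begin{claim}\label{escape}
Suppose that $\G_{k-1}$ expands and that $N(v_k)\subseteq R_{k-1}$. Then
$$\E(D_k\mid\G_k,M_{k-1})\leq f(s),\qquad\text{where }s=\max_{y\in N(v_k)}\s_{k-1}(y).$$
\end{claim}
\begin{claimproof}
Call an eviction from a slot outside $T_{k-1}$ an {\em exit}. The first exit evicts an item that has a vacant neighbor, so it is the last eviction of the round. This settles the case $s=0$. Let $s\geq1$ and $\ell=\lceil s/r\rceil$.

Consider a visit to Step 2 before the exit. The unplaced item $x$ and the occupants of $T_{k-1}$ all belong to $B_{k-1}\cup\set{v_k}$, so none of them has a vacant neighbor. Suppose first that $x\neq v_k$. Since its last step from $v_k$ into $N(v_k)$, the walk has used only edges of $H_{k-1}$. So $x$ lies in a component $C$ of $H_{k-1}$ of size at most $s$.

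Let $A_0=\set x$, and let $A_{i+1}$ consist of $x$ and the current occupants of $N(A_i)$ other than $v_k$. If $A_i\subseteq C$ and $N(A_i)\subseteq T_{k-1}$, then
$$A_{i+1}\subseteq C\qquad\text{and}\qquad |A_{i+1}|\geq|N(A_i)|\geq|A_i|+r .$$
As $1+\ell r>s$, some $i<\ell$ has $N(A_i)\not\subseteq T_{k-1}$. There is thus a route from $x$ to a slot outside $T_{k-1}$ that uses at most $\ell$ slots, passing alternately from an item to a neighbor and from a slot to its current occupant. A shortest such route repeats no slot, so evictions along it do not disturb the rest of it. The walk follows it with probability at least $d^{-\ell}$.

If $x=v_k$ then the next eviction is an exit or leads to the case just treated. So, whatever the past, the next $\ell+1$ evictions include the exit with probability at least $d^{-\ell}$. By \eqref{constants}, the expected number of evictions is at most
$$(\ell+1)d^\ell\leq(2d)^\ell\leq(2d)^{1+s/r}\leq f(s).$$
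\end{claimproof}

In particular, if $\G$ expands then almost surely every round ends. In that case put
$$Y_k=\E(D_k\mid\G_{k-1},M_{k-1}),$$
and in all cases put
$$Z=\frac dn\sum_{s\geq1}s\bfrac54^sX_s .$$
If $\G$ expands then for every $k$,
\begin{equation}\label{round}
Y_k\leq\frac{d\a^{d-1}}{m}\sum_{y\in R_{k-1}}f(\s_{k-1}(y))\leq\frac{d\a^d}{n}\sum_{y\in R_n}f(\s_n(y))\leq d\a^d(1+2Z).
\end{equation}
{\bf Explanation of \eqref{round}:} There are no evictions unless $N(v_k)\subseteq R_{k-1}$. When this holds we apply Claim \ref{escape} and bound the maximum of $f(\s_{k-1}(y))$ over $y\in N(v_k)$ by the sum. The set $N(v_k)$ is independent of the first $k-1$ rounds, so a given $y$ satisfies $y\in N(v_k)\subseteq R_{k-1}$ with probability at most $(d/m)\a^{d-1}$. The second inequality holds because $H_{k-1}\subseteq H_n$. For the third, $sX_s$ slots have $\s_n(y)=s\geq1$, and the other slots of $R_n$ contribute at most $n$ to the sum.

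\medskip
It remains to bound $Z$. Write $t^+=\max\set{t,0}$. Lemma \ref{count} gives $\E X_s\leq\mu_s$ and $\E2^{X_s}=\sum_{j\geq0}\E\binom{X_s}{j}\leq e^{\mu_s}$. Since $t^+\leq2^t$, we get
$$\E(X_s-2\mu_s)^+\leq\min\set{(e/4)^{\mu_s},\mu_s}\leq\min\set{1,\mu_s}.$$
Replacing each $X_s$ by $2\mu_s$ in the definition of $Z$ gives $4\sum_{s\geq1}(4/5)^s=16$. Therefore
\begin{equation}\label{Z}
\E(Z-16)^+\leq\sum_{s\geq1}\min\set{\frac{ds}{n}\bfrac54^s,\ 2\bfrac45^s}=o(1),
\end{equation}
by dominated convergence. Markov's inequality, applied to $\E((Z-16)^+\mid\G)$, shows that $\E(Z\mid\G)\leq17$ w.h.p.

Take any $\G$ that expands and has $\E(Z\mid\G)\leq17$. The first $k-1$ rounds, which determine $Y_k$, do not look at $v_k,\ldots,v_n$. So \eqref{round} gives, for every $k$,
$$\E(D_k\mid\G_{k-1})=\E(Y_k\mid\G_{k-1})=\E(Y_k\mid\G)\leq35d\a^d .$$
As $|P_k|=1+2D_k$ and $d^2\a^d<1/25$, this is \eqref{main}.

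\subsection{Proof of Lemma \ref{count}}\label{seccount}
We may carry out Step 2 by taking the first vacant slot in the list $h_1(x),\ldots,h_d(x)$. To see this, take two members of $N(x)$ that are still vacant and interchange them throughout the list of $x$. This changes neither $\G$ nor any earlier move. So, given $\G$ and the earlier moves, the first vacant slot in the list is uniform among the vacant members of $N(x)$, as Step 2 requires.

We now expose hash values only when they are needed. In Step 2 we read the unread values of $x$ in order, until we find a vacant slot or none are left. Values read earlier are occupied slots and can be skipped, and Step 3 is reached only when all of $N(x)$ is known. After round $n$ we read the remaining values one by one. Each value, when read, is uniform on $R$ given everything that has happened so far.

A {\em pattern} is a triple $(S,U,I)$, where $S$ is a set of $s$ items, $U$ is a set of $s$ slots, and $I\subseteq S\times\set{1,\ldots,d}$ has $2s-1$ elements. It {\em occurs} if all rounds end, $S\cup U$ is the vertex set of a component of $H_n$, and $h_i(x)\in U$ for all $(x,i)\in I$. A connected graph on $2s$ vertices has at least $2s-1$ edges, so every component of size $s$ yields a pattern that occurs. For any $j$ patterns with disjoint sets of items,
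\begin{equation}\label{pattern}
\Pr(\text{all $j$ patterns occur})\leq p^j,\qquad\text{where }p=\bfrac sm^{2s-1}\a^{ds-2s+1}.
\end{equation}
{\bf Explanation of \eqref{pattern}:} Let $(S,U,I)$ be one of the patterns. Suppose that we are about to read $h_i(x)$, where $x\in S$, and let $O$ be the set of slots occupied at this moment. Define the {\em target} of this value to be
$$\begin{cases}
U&\text{if }(x,i)\in I,\\
U\cup O&\text{if }(x,i)\notin I\text{ and }|U\cup O|\leq n,\\
\emptyset&\text{otherwise.}
\end{cases}$$
The target is determined by the past. The conditional probability of hitting it is at most $q_{x,i}$, where $q_{x,i}=s/m$ for $(x,i)\in I$ and $q_{x,i}=\a$ otherwise.

If the pattern occurs then every one of its values hits its target. This is clear for $(x,i)\in I$. For the other values, $U\cup O\subseteq R_n$, so the target is $U\cup O$. A value read after round $n$ lies in $O=R_n$, because $x\in B_n$. A value read earlier either lies in $O$ or is a vacant slot into which $x$ then moves. In the latter case Claim \ref{keep} puts that slot in $T_n$. It is then a neighbor of $x$ in $H_n$, and so it lies in $U$.

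Finally, take the product of $\mathbf 1\set{h_i(x)\text{ hits its target}}/q_{x,i}$ over those values of the $j$ patterns that have been read so far. It starts at $1$, and no reading increases its expectation. If all the patterns occur then it ends at $p^{-j}$. Markov's inequality gives \eqref{pattern}.

\medskip
Let $K$ be the number of patterns. Distinct components have disjoint sets of items, so summing \eqref{pattern} over ordered $j$-tuples gives $j!\,\E\binom{X_s}{j}\leq(Kp)^j$. Now
$$K=\binom ns\binom ms\binom{ds}{2s-1}\leq\a^s\bfrac{em}{s}^{2s}\cdot\frac2d\cdot\frac{(ds)^{2s}}{(2s)!}\leq\a^s\bfrac{em}{s}^{2s}\cdot\frac2d\bfrac{ed}{2}^{2s}.$$
Hence, by \eqref{constants},
$$Kp\leq\frac{2n}{ds}\bfrac{e^4d^2\a^{d-1}}{4}^s\leq\mu_s .$$
Lemma \ref{count} follows, and with it Theorem \ref{th1}.\proofend

\begin{remark}\label{rem}\rm
The average over $N(v_k)$ is necessary: there is no constant $t$ for which $\E(|P_n|\mid\G)\leq t$ w.h.p. Fix positive integers $t$ and $\Delta$. When we explore $\G$ from $v_n$, the numbers of further neighbors of the slots that we meet are asymptotically independent Poisson variables of mean $\a d$. So, with probability bounded away from zero, the ball of radius $2t+2$ about $v_n$ is a tree in which every slot has degree $\Delta+1$. Fix such a $\G$. The ball contains at most $d(d\Delta)^t$ slots. Each has at least $\Delta$ neighbors in $L_{n-1}$, and each of these, on arrival, takes the slot with probability at least $1/d$ if it is still vacant. The probability that the ball contains a vacant slot when round $n$ begins is thus at most $d(d\Delta)^t(1-1/d)^\Delta$, which is below $1/2$ for large $\Delta$. If it contains none then $|P_n|>2t+2$. Hence $\E(|P_n|\mid\G)>t$.
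\end{remark}

\section{Final Remarks}
By \eqref{Z}, $Z\leq17$ w.h.p. So \eqref{round} also shows that, w.h.p.\ over the graph and the run, the bound \eqref{main} holds for all $k$ even when we condition on the current table $M_{k-1}$ as well as on $\G_{k-1}$.

The count in Lemma \ref{count} needs $d^2(1-\e)^d$ to be below an absolute constant. Like the argument of \cite{FJ}, it therefore needs $d$ of order $\e^{-1}\log(1/\e)$, and it does not reach the range covered in \cite{BF}. We do not know a comparably short proof for $d=O(\log(1/\e))$.

\end{document}
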